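\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\newcommand{\im}{\operatorname{Im}}

\title{\Large\bf Completeness of anyons and the spectrum of the\\ quantum non-chiral intermediate long-wave Hamiltonian}
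\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berntson, Langmann and Lenells showed that, for rational coupling $g$, the Hamiltonian of the quantum non-chiral intermediate long-wave (ncILW) equation acts on products of anyons as a generalized elliptic Calogero--Sutherland (eCS) operator. We turn this identity into a unitary equivalence of self-adjoint operators, valid for all real $g>0$. For rational $g$ we prove that the resulting eigenstates are complete in every charge sector reached by the anyons. We also prove that the Hamiltonian has pure point spectrum on the whole Fock space whenever $g$ is not a Liouville number. The elliptic nome is arbitrary throughout.
\end{abstract}

\section{Introduction}

This paper continues the work of Berntson, Langmann and Lenells \cite{BLL}. Building on \cite{L04}, they found an operator $\cH_{3,\nu}$, acting on the Fock space $\cF$ of a non-chiral conformal field theory, which plays two roles. It is the Hamiltonian of the quantum ncILW equation \cite[Theorem~5.6]{BLL}. For rational $g=\nu^2$, it is also a second quantization of the generalized eCS operators
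\begin{equation}\label{eCS}
H=-\sum_{j}\frac1{2m_j}\frac{\partial^2}{\partial x_j^2}+g(g-1)\sum_{j<k}m_jm_k\,\wp_{r_j,r_k}(x_j-x_k)+\frac{g^2c_0}{2}\sum_jm_j^3 ,
\end{equation}
with masses $m_j\in\{1,-1/g\}$ and chiralities $r_j=\pm$. We scale the circle to length $2\pi$, fix $\delta>0$, and put
\[
q=\ee^{-\delta},\quad c_n=(1-q^{2|n|})^{-1/2},\quad s_n=q^{|n|}c_n\quad(n\neq0),\qquad \sigma=\sum_{n>0}ns_n^2,\quad c_0=\tfrac1{12}-2\sigma .
\]
The potentials in \eqref{eCS} are $\wp_{r,r}(x)=\wp_1(x)$ and $\wp_{r,-r}(x)=\wp_1(x\pm\ii\delta)$, where
\begin{equation}\label{wp}
\wp_1(x)=\frac1{4\sin^2(x/2)}-2\sum_{n>0}ns_n^2\cos nx\qquad(|\im x|<2\delta).
\end{equation}
Second quantization means that products of certain anyon fields $\phi_{r,m\nu}(x)$ obey
\begin{equation}\label{BLL}
\Big[\cH_{3,\nu},\prod_j\phi_{r_j,m_j\nu}(x_j)\Big]\Omega=H\prod_j\phi_{r_j,m_j\nu}(x_j)\,\Omega
\end{equation}
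on the vacuum $\Omega$, up to terms that vanish when a regularization is removed \cite[Theorem~6.2]{BLL}.

The identity \eqref{BLL} leaves the spectral problem open on both sides. The operator $\cH_{3,\nu}$ is unbounded above and below, and for $g\ne1$ it does not conserve the conformal energy. The operator $H$ is ultrahyperbolic once both masses occur. That eigenfunctions of $H$ give eigenstates of $\cH_{3,\nu}$ is stated as an expectation in \cite[Section~7]{BLL}, and an orthogonal eigenbasis for $H$ is asked for in \cite[Section~2.4]{L25}.

We prove that \emph{$\cH_{3,\nu}$ has an orthonormal basis of eigenvectors whenever $g$ is not a Liouville number}. We also prove that \emph{\eqref{BLL} comes from a unitary equivalence for every real $g>0$, and that for rational $g$ these equivalences exhaust each charge sector reached by the anyons}. No smallness of $q$ is assumed. For Liouville $g$ our results are only partial; see Section~\ref{sec:concl}.

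The closest earlier results concern the trigonometric case $q=0$, where the conformal energy is conserved and the problem splits into finite-dimensional ones. In that case Atai and Langmann \cite{AL} built eigenstates from super Jack polynomials, and Atai, Halln\"as and Langmann \cite{AHL} found a scalar product given by integration over nested circles; see also \cite{HL}. For $q>0$ and one kind of particle, the spectral theory of $H$ is treated in \cite{KT,L14}. Our method is to construct compact operators commuting with $\cH_{3,\nu}$, in the spirit of Ruijsenaars' Hilbert--Schmidt approach to elliptic many-body systems \cite{R}. It uses the contour integral of \cite{AHL}, as well as the infinite-dimensional Calogero--Sutherland operator and the Jack--Laurent functions of Sergeev and Veselov \cite{SV05,SV15,SV16}.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:results} defines the model and summarizes the results. Section~\ref{sec:pre} establishes self-adjointness and a polynomial representation of the Hamiltonian. The unitary equivalence and completeness are proved in Section~\ref{sec:anyons}, and general charge sectors are treated in Section~\ref{sec:charges}. Section~\ref{sec:concl} states what remains open. Appendix~\ref{app} contains the estimates used in Section~\ref{sec:charges}.

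\medskip\noindent{\bf Notation.}
Inner products are antilinear in the first argument. \emph{Pure point spectrum} means that there is an orthonormal basis of eigenvectors. A \emph{Liouville number} is an irrational $g$ such that, for every $\tau$, the inequality $|gb-a|<b^{-\tau}$ has infinitely many solutions in integers $a$ and $b>0$.

\section{Summary of results}\label{sec:results}

\subsection{The model}
Let $\cF_0$ be the Fock space of oscillators $a_{r,n}=a_{r,-n}^\dag$ ($r=\pm$, $n\in\Z_{\ne0}$), with $[a_{r,n},a_{r',m}]=n\delta_{r,r'}\delta_{n,-m}$ and $a_{r,n}\Omega=0$ for $n>0$. The operators
\[
b_{r,n}=c_na_{r,n}-s_na_{-r,-n},\qquad\text{for which}\qquad a_{r,n}=c_nb_{r,n}+s_nb_{-r,-n},
\]
satisfy the same commutation relations. Put
\begin{gather*}
L_r=\sum_{n>0}b_{r,-n}b_{r,n},\qquad L=\tfrac12(L_++L_-),\qquad \cP=L_+-L_-,\\
K_r=\sum_{n,m>0}\big(b_{r,-n}b_{r,-m}b_{r,n+m}+b_{r,-n-m}b_{r,n}b_{r,m}\big).
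\end{gather*}
The space $\cF$ of \cite{BLL} is an orthogonal sum of copies of $\cF_0$ labelled by charges $Q_\pm\in\nu_0\Z$, where $\nu_0>0$ and $\nu/\nu_0$ is a non-zero integer. We may assume $\nu>0$, by reversing the signs of all oscillators and charges if necessary. On each copy, $\cH_{3,\nu}$ acts as
\begin{equation}\label{H}
\cH=\frac\nu2(K_++K_-)+wL+\gamma\cP+\frac{1-g}2\sum_{r=\pm}\sum_{n>0}n\,a_{r,-n}a_{r,n}+E_{\rm c},
\end{equation}
where
\[
w=\nu(Q_++Q_-),\qquad \gamma=\frac\nu2(Q_+-Q_-),\qquad E_{\rm c}=\frac{w^3}{24g}+\frac{\gamma^2w}{2g}-w\sigma .
\]
This is \cite[Definition~4.4]{BLL} with the normal ordering written out: the cubic terms contain no contractions, and $\langle\Omega,b_{r,-n}b_{r,n}\Omega\rangle=ns_n^2$ for $n>0$. We study \eqref{H} for arbitrary real $w$ and $\gamma$.

\subsection{Pure point spectrum and completeness}

\begin{theorem}\label{thm:main}
The operator $\cH_{3,\nu}$ is essentially self-adjoint. If $g=\nu^2$ is not a Liouville number, and in particular if $g$ is rational, then its closure has pure point spectrum on $\cF$, for every admissible $\nu_0$ and every $0<q<1$.
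\end{theorem}

This follows from two more precise results. Theorem~\ref{thm:anyons} concerns the sectors with $w=gN-M$, where $N,M\in\Z_{\ge0}$. The states made of $N$ anyons of mass $1$ and $M$ anyons of mass $-1/g$ span a reducing subspace $\cV_{N,M}$. On it, $\cH$ has pure point spectrum and is unitarily equivalent to a self-adjoint realization of \eqref{eCS}. For rational $g$, these subspaces exhaust the sector. When $g=r_0/s_0$ is in lowest terms and $\nu_0=1/\sqrt{r_0s_0}$, every sector is of this kind, so eigenfunctions of \eqref{eCS} give a complete set of eigenstates in $\cF$.

Theorem~\ref{thm:charges} gives pure point spectrum in general sectors, under an arithmetic condition on $(g,w)$. For each $g>0$, the real numbers $w$ that violate this condition form a set of Hausdorff dimension zero.

\section{Prerequisites}\label{sec:pre}

\subsection{Self-adjointness}
Let $\tilde\Omega$ be the unit vector proportional to $\exp(\sum_{n>0}q^na_{+,-n}a_{-,-n}/n)\Omega$. It is annihilated by the $b_{r,n}$ with $n>0$. Polynomials in the $b_{r,-n}$ applied to $\tilde\Omega$ form a dense subspace $\cD$, the algebraic sum of the finite-dimensional eigenspaces of $L$. For $n>0$, the operator $B_n=b_{+,n}b_{-,n}$ lowers $L$ by $n$, and
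\begin{equation}\label{Bn}
B_n^\dag B_n\le L_+L_-\le L^2 .
\end{equation}

\begin{lemma}\label{lem:sa}
The operator $\cH$ is essentially self-adjoint on $\cD$, and also on the domain used in \cite{BLL}, which consists of polynomials in the $a_{r,-n}$ applied to $\Omega$. The two closures agree.
\end{lemma}

\begin{proof}
In terms of the $b_{r,n}$, we have $\cH=\cH_{\rm d}+(1-g)\sum_{n>0}nc_ns_n(B_n+B_n^\dag)$, where $\cH_{\rm d}$ is symmetric and commutes with $L$. Suppose that $(\cH|_\cD)^\dag\psi=\pm\ii\psi$. Let $\psi_l$ be the component of $\psi$ with $L=l$, and let $\chi_R(l)=\max(0,\min(1,2-l/R))$ for $R\ge1$. By \eqref{Bn},
\[
\langle\psi,\chi_R(L)\psi\rangle=|\im\langle\psi,\cH\chi_R(L)\psi\rangle|
\le C\sum_{n,l}nq^n\,|\chi_R(l+n)-\chi_R(l)|\,(l+n)\,\|\psi_l\|\|\psi_{l+n}\| .
\]
The factor $|\chi_R(l+n)-\chi_R(l)|(l+n)$ is at most $2n+n^2$ and tends to zero as $R\to\infty$. Dominated convergence gives $\psi=0$.

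The operators $L$ and $\frac12\sum_{r,n>0}a_{r,-n}a_{r,n}$ differ by a constant plus a quadratic expression with coefficients $O(q^n)$. Each therefore acts continuously on the Fr\'echet space of smooth vectors of the other, so these two spaces coincide. Both domains are dense in this space, and $\cH$ is continuous on it.
\end{proof}

From now on $\cH$ denotes the closure.

\begin{lemma}\label{lem:compact}
Let $T$ be self-adjoint and $S$ compact. Suppose that $\langle T\eta,S\eta'\rangle=\langle\eta,ST\eta'\rangle$ for all $\eta,\eta'$ in a core of $T$. Then $(\ker S)^\perp$ reduces $T$, and $T$ has pure point spectrum on it.
\end{lemma}

\begin{proof}
The hypothesis gives $ST\subset TS$, so $S$ and $S^\dag$ commute with the resolvents of $T$. The eigenspaces of $S^\dag S$ with non-zero eigenvalue thus reduce $T$. They are finite-dimensional and span $(\ker S)^\perp$.
\end{proof}

\subsection{Polynomial representation}
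The operators $J_n=b_{+,-n}+b_{-,n}$ ($n\ne0$) commute with each other. Let $\Lambda=\C[p_n:n\ne0]$ with $\deg p_n=|n|$, and let $*$ be the antilinear involution of $\Lambda$ given by $p_n^*=p_{-n}$. The map $f\mapsto f(J/\nu)\tilde\Omega$ is triangular with respect to degree, hence a bijection $\Lambda\to\cD$. We use it to identify $\Lambda$ with $\cD$. With $\partial_n=\partial/\partial p_n$, this gives
\begin{equation}\label{bp}
b_{r,n}=\frac n\nu\partial_{rn},\qquad b_{r,-n}=\nu p_{rn}-\frac n\nu\partial_{-rn}\quad(n>0),\qquad \cP=\sum_{n\neq0}np_n\partial_n .
\end{equation}
We set $p_0=w/g$.

\begin{lemma}\label{lem:poly}
For $f\in\Lambda$, with a norm convergent series,
\[
\cH q^{-L}f=q^{-L}(\cH_0+\gamma\cP+E_{\rm c})f+\sum_{n>0}q^{-L}Y_nf,\qquad Y_n=g(1-g)ns_n^2\,p_np_{-n}.
\]
Here $\cH_0$ does not depend on $q$:
\begin{align}
2\cH_0&=\nu(K_++K_-)+2wL+(1-g)\sum_{n>0}n\Big(\sum_{r=\pm}b_{r,-n}b_{r,n}+2B_n\Big)\label{H0b}\\
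&=\sum_{n,m\ne0}nm\,p_{n+m}\partial_n\partial_m+\sum_{r=\pm}\sum_{n>0}n\Big(g\sum_{0<i<n}p_{ri}p_{r(n-i)}+\big(w+(1-g)n\big)p_{rn}\Big)\partial_{rn}.\label{H0p}
\end{align}
\end{lemma}

\begin{proof}
Since $q^Lb_{r,n}q^{-L}=q^{-n/2}b_{r,n}$, we have, for $n>0$,
\begin{equation}\label{aJ}
q^La_{r,-n}q^{-L}=c_nq^{n/2}J_{rn},\qquad q^La_{r,n}q^{-L}=c_nq^{-n/2}\big((1-q^{2n})b_{r,n}+q^{2n}J_{-rn}\big).
\end{equation}
Hence $q^La_{r,-n}a_{r,n}q^{-L}=b_{r,-n}b_{r,n}+B_n+s_n^2J_nJ_{-n}$. The other terms of \eqref{H} commute with $L$, so we obtain the asserted formula with $\cH_0$ as in \eqref{H0b}. The series converges because $q^{-L}Y_nq^L=(1-g)nq^na_{+,-n}a_{-,-n}$.

To get \eqref{H0p}, insert \eqref{bp}. The third-order terms of $K_+$ and $K_-$ cancel, and the terms with $n+m=0$ come from $2wL$.
\end{proof}

The operator \eqref{H0p} is the Laurent Calogero--Sutherland operator at infinity of \cite{SV15}, with $k=-g$ in the notation used there.

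\subsection{Coherent states}
Let $\mathfrak h$ be the Hilbert space of sequences $p=(p_n)_{n\ne0}$ with $\sum q^{|n|}|p_n|^2/|n|<\infty$. The coherent states
\[
\omega(p)=\exp\Big(\nu\sum_{r=\pm}\sum_{n>0}\frac{c_nq^{n/2}}n\,\overline{p_{rn}}\,a_{r,-n}\Big)\Omega\qquad(p\in\mathfrak h)
\]
span a dense subspace of $\cF_0$ and depend antiholomorphically on $p$. They satisfy
\[
\langle\omega(p),\tilde\Omega\rangle=\langle\Omega,\tilde\Omega\rangle\exp\Big(g\sum_{n>0}s_n^2p_np_{-n}/n\Big)\ne0 .
\]
Let $v(p)$ be the multiple of $\omega(p)$ with $\langle v(p),\tilde\Omega\rangle=1$. The first relation in \eqref{aJ} gives
\begin{equation}\label{eval}
\langle v(p),q^{-L}f\rangle=f(p)\qquad(f\in\Lambda).
\end{equation}

\section{Anyons and the generalized eCS model}\label{sec:anyons}

\subsection{Unitary second quantization}
Fix $N,M\ge0$ and let $w=gN-M$. Let $m_j=1$ for $j\le N$ and $m_j=-1/g$ for $N<j\le N+M$. Put
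\[
p_n(z)=\sum_{j=1}^{N+M}m_jz_j^n,\qquad \mathbb A=\{\zeta\in\C:q^{1/2}<|\zeta|<q^{-1/2}\};
\]
note that $p_0(z)=w/g$. We define $\cV_{N,M}$ as the closed span of the vectors $v(p(z))$ with $z\in\mathbb A^{N+M}$. For $\eta\in\cF_0$, the function $\hat\eta(z)=\langle v(p(z)),\eta\rangle$ is holomorphic on $\mathbb A^{N+M}$, and it vanishes identically if and only if $\eta\perp\cV_{N,M}$. We call $S_N\times S_M$-invariant functions \emph{bisymmetric}.

Let $H_{N|M}$ be the operator \eqref{eCS} for $N$ particles with $(r,m)=(+,1)$ at positions $x_j$ and $M$ particles with $(r,m)=(-,-1/g)$ at positions $y_k$. Put
\[
\Theta=\ee^{\ii(\gamma-M/2)\sum x_j+\ii(N/2-\gamma/g)\sum y_k}\prod_{j<j'}\Big|\sin\frac{x_j-x_{j'}}2\Big|^{g}\prod_{k<k'}\Big|\sin\frac{y_k-y_{k'}}2\Big|^{1/g}.
\]
Let $\cK$ be the bisymmetric part of $L^2((\R/2\pi\Z)^{N+M},|\Theta|^2\dd x\,\dd y)$. On bisymmetric trigonometric polynomials,
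\[
\sH_{N,M}\coloneqq\Theta^{-1}H_{N|M}\Theta=\sH^0+\mathsf V .
\]
Here $\sH^0$ is the operator at $q=0$, which is diagonal with real eigenvalues in the orthogonal basis of products of Jack Laurent polynomials in $\ee^{\ii x}$ and $\ee^{\ii y}$. The function $\mathsf V$ is real and real-analytic on the torus. Thus $\sH_{N,M}$ is essentially self-adjoint, and we use the same symbol for its closure. By integration by parts, its domain contains all smooth bisymmetric functions, on which it acts by the differential expression.

The unitary group $R_th(x,y)=h(x+t,y-t)$, where $t$ is added to or subtracted from every coordinate, commutes with $\sH^0$. Let $\cK^\omega$ be its space of analytic vectors. For $\eta\in\cD$, the function $\hat\eta$ is a Laurent polynomial by \eqref{eval}, and we set
\begin{equation}\label{A}
(A\eta)(x,y)=\hat\eta(z)\prod_{j=1}^N\prod_{k=1}^M\Big(1-\frac{z_{N+k}}{z_j}\Big)^{-1},\qquad z_j=q^{-1/2}\ee^{\ii x_j},\quad z_{N+k}=q^{1/2}\ee^{\ii y_k}.
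\end{equation}

\begin{theorem}\label{thm:anyons}
Let $g>0$, $\gamma\in\R$ and $w=gN-M$.

$(a)$ The space $\cV_{N,M}$ reduces $\cH$, and $\cH$ has pure point spectrum on it.

$(b)$ For $h\in\cK^\omega$ there is a unique $\Phi h\in\cF_0$ such that $\langle\Phi h,\eta\rangle=\langle h,A\eta\rangle$ for all $\eta\in\cD$. The map $\Phi$ is closable. Its closure $\bar\Phi$ is injective, and its range is a dense subspace of $\cV_{N,M}$. The unitary factor $\cU:\cK\to\cV_{N,M}$ in the polar decomposition of $\bar\Phi$ satisfies
\[
\cU\,\sH_{N,M}\,\cU^{-1}=\cH|_{\cV_{N,M}} .
\]
Hence $\sH_{N,M}$ has pure point spectrum. Moreover, $\bar\Phi$ maps the eigenfunctions in its domain to eigenvectors of $\cH$, and these span a dense subspace of $\cV_{N,M}$.

$(c)$ If $g=r_0/s_0$ with $r_0,s_0\in\Z_{>0}$, then the spaces $\cV_{N+ks_0,M+kr_0}$ increase with $k\ge0$, and their union is dense in $\cF_0$. In particular, the eigenvalues of $\cH$ are exactly those of the operators $\sH_{N+ks_0,M+kr_0}$. If $g$ is irrational, then $w$ determines $(N,M)$, and $\cV_{N,M}\ne\cF_0$.
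\end{theorem}

\begin{remark}
The following comparison with \cite{BLL} is not needed in the proofs. By \cite[Definition~4.1]{BLL}, a product of regularized anyons $\phi_{r_j,m_j\nu}(x_j;\epsilon)$ sends $\Omega$ to a multiple of $\omega(p)$, where $p_n=\ee^{-|n|\epsilon}p_n(z)$ and $z_j=q^{-r_j/2}\ee^{\ii x_j}$. So the two chiralities correspond to the two boundary circles of $\mathbb A$, and one space $\cV_{N,M}$ accounts for all assignments of chiralities. In the sector $(Q_+,Q_-)=(N\nu,-M/\nu)$, \cite[Proposition~4.2]{BLL} shows that
\[
\Theta A\eta=\Big\langle\prod_j\phi_{+,\nu}(x_j)\prod_k\phi_{-,-1/\nu}(y_k)\,\Omega,\ \eta\Big\rangle
\]
up to a locally constant factor. Thus $\Phi h$ is the anyon state smeared with the wave function $\Theta h$.
\end{remark}

\subsection{Restriction to finitely many particles}
Let $D_j=z_j\,\partial/\partial z_j$ and $\Delta(z)=\prod_{j<k}[(1-z_j/z_k)(1-z_k/z_j)]^{gm_jm_k}$, and put
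\[
\cL=\sum_j\frac1{2m_j}\Delta^{-1}D_j\Delta D_j=\sum_j\frac{D_j^2}{2m_j}+\frac g2\sum_{j<k}\frac{z_j+z_k}{z_j-z_k}(m_kD_j-m_jD_k).
\]
For $\xi>1$, let $\T_\xi$ be the torus on which $|z_j|=\xi$ for $j\le N$ and $|z_j|=1/\xi$ for $j>N$, with Haar measure $\dd z$. On $\T_\xi$, the factors of $\Delta$ within one group have non-negative bases, and those between the two groups have exponent $-1$ and are smooth. Following \cite{AHL}, we define
\[
I[f]=\int_{\T_\xi}\Delta(z)f(p(z))\,\dd z\qquad(f\in\Lambda).
\]
Part $(a)$ of the next lemma is the Laurent version of a result in \cite{SV05}.

\begin{lemma}\label{lem:finite}
$(a)$ We have $(\cH_0f)(p(z))=\cL\big(f(p(z))\big)$ for all $f\in\Lambda$.

$(b)$ For $X=\cH_0,\cP,Y_n$ and all $f,f'\in\Lambda$,
\begin{equation}\label{sym}
I[(Xf)^*f']=I[f^*Xf'].
\end{equation}

$(c)$ If $u\in L^1(\T_\xi)$ is bisymmetric and $\int_{\T_\xi}u(z)f(p(z))\,\dd z=0$ for all $f\in\Lambda$, then $u=0$.

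$(d)$ For $\eta\in\cD$, the function $\widehat{\cH\eta}$ extends holomorphically to $q<|z_j|<1/q$. Formula \eqref{A} therefore defines $A\cH\eta$, and $A\cH\eta=\sH_{N,M}A\eta$.
\end{lemma}

\begin{proof}
$(a)$ Both sides are given by second-order operators that annihilate constants. Their second-order parts agree, since $\sum_jm_j^{-1}(D_jp_n)(D_jp_{n'})=nn'p_{n+n'}$. For $n>0$,
\[
2\cL p_n=gn\Big(p_0p_n+\sum_{0<i<n}p_ip_{n-i}\Big)+n^2\sum_j(1-gm_j^2)z_j^n .
\]
This equals $2\cH_0p_n$ because $1-gm_j^2=(1-g)m_j$. The case $n<0$ follows by inverting all $z_j$.

$(b)$ The operators $\cH_0$ and $Y_n$ commute with $*$, and $\cP$ anticommutes with it. The case $X=Y_n$ is then trivial, and the case $X=\cP$ follows from $\sum_jD_j\Delta=0$. For $X=\cH_0$, use $(a)$ and integrate by parts. This is allowed because $\Delta\in W^{1,1}(\T_\xi)$.

$(c)$ For integer vectors $\mathbf n,\mathbf n'$ of length $N+M$,
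\begin{equation}\label{hankel}
\det\big(p_{n_i+n'_j}(z)\big)=\Big(\prod_jm_j\Big)\det\big(z_j^{n_i}\big)\det\big(z_j^{n_i'}\big).
\end{equation}
Take $\mathbf n'=(0,1,\dots,N+M-1)$. It follows that the algebra of functions $f(p(z))$ contains $\prod_{j<k}(z_j-z_k)^2$ times any fully symmetric Laurent polynomial. The sums $\sum_jz_j^n$ and $p_n(z)$ together generate all bisymmetric Laurent polynomials, because the two masses differ. So the algebra contains $\prod_{j<k}(z_j-z_k)^2$ times any bisymmetric Laurent polynomial. Hence $u\prod_{j<k}(z_j-z_k)^2=0$ almost everywhere.

$(d)$ By Lemma~\ref{lem:poly}, \eqref{eval} and $(a)$,
\[
\widehat{\cH\eta}=\Big(\cL+\gamma\sum_jD_j+Y+E_{\rm c}\Big)\hat\eta,\qquad Y=g(1-g)\sum_{n>0}ns_n^2p_n(z)p_{-n}(z),
\]
and the series converges for $q<|z_j|<1/q$. Write $z_j=\ee^{\ii t_j}$. Sen's identity \cite{Sen}, which is the case $q=0$ of the source identity in \cite{L10}, reads
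\[
\Delta^{1/2}\cL\Delta^{-1/2}=\sum_j\frac{D_j^2}{2m_j}+\sum_{j<k}\frac{g(g-1)m_jm_k}{4\sin^2((t_j-t_k)/2)}-\frac{g^2}{24}\Big(p_0^3-\sum_jm_j^3\Big).
\]
By \eqref{wp}, adding $Y$ replaces each $1/(4\sin^2)$ by $\wp_1$ and contributes the constant $g(1-g)\sigma\sum m_j^2$. A further conjugation by $\prod z_j^{\gamma m_j}$ removes $\gamma\sum D_j$ and contributes $-\gamma^2p_0/2$. Together with $E_{\rm c}$, the constants add up to $\frac12g^2c_0\sum m_j^3$. On the torus in \eqref{A} we thus obtain $H_{N|M}$. On that torus, $\Delta^{1/2}\prod z_j^{\gamma m_j}$ is locally a constant multiple of $\Theta\prod_{j,k}(1-z_{N+k}/z_j)^{-1}$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anyons}}

$(a)$ Fix $1<\xi<q^{-1/2}$ and define
\[
S\eta=\int_{\T_\xi}\Delta(z)\,\hat\eta(z)\,v(p(1/\bar z))\,\dd z .
\]
This is an integral of a continuous family of rank-one operators over a compact set, so $S$ is compact. By \eqref{eval}, $\langle q^{-L}f,Sq^{-L}f'\rangle=I[f^*f']$. Lemma~\ref{lem:poly} and \eqref{sym} then give $\langle\cH\eta,S\eta'\rangle=\langle\eta,S\cH\eta'\rangle$ for $\eta,\eta'\in\cD$.

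If $S\eta=0$, then Lemma~\ref{lem:finite}$(c)$ with $u=\Delta\hat\eta$ shows that $\hat\eta$ vanishes on $\T_\xi$, and hence identically. The converse is clear. So $\ker S=\cV_{N,M}^\perp$, and Lemma~\ref{lem:compact} applies.

\smallskip
$(b)$ For $0<\epsilon<\delta/2$, define $A_\epsilon\eta$ by \eqref{A} with $(x,y)$ replaced by $(x+\ii\epsilon,y-\ii\epsilon)$. The corresponding torus lies in $\mathbb A^{N+M}$, so $A_\epsilon:\cF_0\to\cK$ is bounded with kernel $\cV_{N,M}^\perp$. For $\eta\in\cD+\cH\cD$ we have $A_\epsilon\eta=R_{\ii\epsilon}A\eta$. Given $h\in\cK^\omega$, take $\epsilon$ small and put $\Phi h=A_\epsilon^\dag R_{-\ii\epsilon}h$. Then $\Phi h\in\cV_{N,M}$ and
\begin{equation}\label{adj}
\langle\Phi h,\eta\rangle=\langle h,A\eta\rangle\qquad(\eta\in\cD+\cH\cD).
\end{equation}
This identity determines $\Phi h$ and shows that $\Phi$ is closable. The kernel of $\bar\Phi$ is orthogonal to $A\cD$, so it is trivial by Lemma~\ref{lem:finite}$(c)$. Since $R_{-\ii\epsilon}$ maps the bisymmetric trigonometric polynomials onto themselves, the range of $\Phi$ is dense in $\overline{\operatorname{Ran}A_\epsilon^\dag}=\cV_{N,M}$.

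Write $\sH=\sH_{N,M}$ and let $\zeta\notin\R$. We have $R_t\sH R_{-t}=\sH^0+R_t\mathsf VR_{-t}$, and the last term is norm analytic near $t=0$. Hence $(\sH-\zeta)^{-1}$ preserves $\cK^\omega$. For $h\in(\sH-\zeta)^{-1}\cK^\omega$, both $h$ and $\sH h$ lie in $\cK^\omega$. By \eqref{adj} and Lemma~\ref{lem:finite}$(d)$,
\[
\langle\Phi h,\cH\eta\rangle=\langle h,\sH A\eta\rangle=\langle\Phi\sH h,\eta\rangle\qquad(\eta\in\cD).
\]
Since $\cD$ is a core, it follows that $\Phi(\sH-\zeta)^{-1}=(\cH-\zeta)^{-1}\Phi$ on $\cK^\omega$. The graph of $\bar\Phi$ therefore reduces $\sH\oplus\cH$. In particular $\ee^{\ii t\cH}\bar\Phi\ee^{-\ii t\sH}=\bar\Phi$, and uniqueness of the polar decomposition gives $\ee^{\ii t\cH}\cU\ee^{-\ii t\sH}=\cU$. The last assertions follow from $(a)$ and the fact that $\bar\Phi$ intertwines the spectral projections.

\smallskip
$(c)$ The map $\pi(\zeta)=(\zeta^n)_{n\ne0}$ is holomorphic from $\mathbb A$ to $\mathfrak h$. Adjoining $s_0$ particles of mass $1$ at $\zeta$ and $r_0$ particles of mass $-1/g$ at $\zeta'$ preserves $w$ and changes $p(z)$ by $s_0(\pi(\zeta)-\pi(\zeta'))$. The choice $\zeta=\zeta'$ shows that the spaces increase.

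Finite sums of these increments form an additive subgroup $\Gamma$ of $\mathfrak h$. For every $t\in\C$, its closure contains
\[
t\pi'(\zeta)=\lim_{k\to\infty}ks_0\big(\pi(\zeta+t/(ks_0))-\pi(\zeta)\big).
\]
So $\bar\Gamma$ contains the closed linear span of the vectors $\pi'(\zeta)$. Taking Laurent coefficients shows that this span is all of $\mathfrak h$. If $\eta$ is orthogonal to every $\cV_{N+ks_0,M+kr_0}$, then the continuous function $p\mapsto\langle v(p),\eta\rangle$ vanishes on a coset of $\Gamma$, and hence everywhere. Thus $\eta=0$. Every eigenvector of $\cH$ therefore has a non-zero projection on one of these reducing subspaces, which gives the statement about eigenvalues.

Finally, for any $g$, the polynomial $f=\det(p_{i+j})_{i,j=1}^{N+M+1}$ is non-zero. It vanishes at all $p(z)$, because the matrix $(p_{i+j}(z))$ has rank at most $N+M$. So $q^{-L}f\perp\cV_{N,M}$. \qed

\section{Arbitrary charges}\label{sec:charges}

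For $g>0$ and $w\in\R$, put
\[
\varepsilon_n=\min\Big(\{1\}\cup\big\{|w+a-gb|:\ a,b\in\{0,\dots,n\},\ (a,gb)\ne(0,w)\big\}\Big).
\]

\begin{theorem}\label{thm:charges}
If $\varepsilon_n>0$ for all $n$ and $\log(1/\varepsilon_n)=o(n^{1/6})$, then $\cH$ has pure point spectrum on $\cF_0$ for every $\gamma\in\R$ and every $0<q<1$.
\end{theorem}

If $w$ violates the hypothesis, then for every $\tau$ it lies within $n^{-\tau}$ of the set
\[
Z_n=\{gb-a:\ a,b\in\{0,\dots,n\}\}
\]
for infinitely many $n$. Such $w$ form a set of Hausdorff dimension zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Essential self-adjointness follows from Lemma~\ref{lem:sa}. Let $g$ be rational. If $w\in\Z+g\Z$, then $w=gN-M$ for some $N,M\ge0$, and Theorem~\ref{thm:anyons}$(a)$ and $(c)$ apply. Otherwise $\inf_n\varepsilon_n>0$, and Theorem~\ref{thm:charges} applies.

Let $g$ be irrational and not Liouville. Each sector has $w=gj/k$ with $j\in\Z$ and $k=\nu/\nu_0$. The number $k(w+a-gb)=ka-g(kb-j)$ vanishes only if $(a,gb)=(0,w)$. Hence $\varepsilon_n\ge Cn^{-\tau}$ for some $C,\tau>0$, and Theorem~\ref{thm:charges} applies again.
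\end{proof}

\subsection{Continuation in the particle number}
We continue the functional $I$ for $M=0$ to non-integer $N$. For a box $x=(i,j)$ of a Young diagram, put $c(x)=j-1-g(i-1)$. Let $\hat P_\lambda\in\C[p_1,p_2,\dots]$ be the Jack function with parameter $1/g$, scaled by a positive constant to be a unit vector of $\cF_0$. Define a linear functional on $\Lambda$ by
\[
I_w[\hat P_\lambda\hat P_\mu^*]=\delta_{\lambda,\mu}F_\lambda(w),\qquad F_\lambda(w)=\prod_{x\in\lambda}\frac{w+c(x)}{w+c(x)+1-g}.
\]
By \cite[VI.10]{M}, for each $f$ we have $I_{gN}[f]=I[f]/I[1]$ when $M=0$ and $N$ is large. So \eqref{sym} holds for $I_w$, as an identity between rational functions of the real variable $w$.

Let $G(w)$ be the infinite matrix on $\cD$ defined by $\langle f,G(w)f'\rangle=I_w[f^*f']$. Let $\cD_n$ be the subspace on which $2L\le n$, that is, the polynomials of degree at most $n$. Let $\Pi_n$ be the orthogonal projection onto $\cD_n$, and let $G_n(w)$ be the compression of $G(w)$ to $\cD_n$.

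\begin{lemma}\label{lem:G}
$(a)$ The matrices $G_n(w)^{\pm1}$ are holomorphic in $w\notin Z_n$. There are constants $C$ and $n_0$, depending only on $g$, such that
\[
\|G_n(w)^{\pm1}\|\le\exp\big(Cn^{5/6}\log(n/\varepsilon)\big)
\]
whenever $n\ge n_0$, $0<\varepsilon\le1$, $|\im w|\le1$ and $\operatorname{dist}(w,Z_n)\ge\varepsilon$.

$(b)$ Let $g$ be irrational and $b\in\Z_{\ge0}$. Then $G_n$ is regular at $gb$, and $G_n^{-1}$ has at most a simple pole there. The residue is self-adjoint, and every $f$ in its range satisfies $G(gb)f=0$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:charges}}
Expand around the given real $w$:
\[
G(w+t)=G^0+tG^1+O(t^2),\qquad G_n(w+t)^{-1}=t^{-1}X_n+X_n'+O(t).
\]
Here $X_n=0$ unless $w\in g\Z_{\ge0}$. In that case the hypothesis forces $g$ to be irrational, so Lemma~\ref{lem:G}$(b)$ applies. Lemma~\ref{lem:G}$(a)$ and Cauchy's estimates on the circle $|t|=\varepsilon_n/2$ show that $G_n^0$, $G_n^1$, $X_n$ and $X'_n$ have norms at most $\ee^{o(n)}$. Moreover,
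\begin{equation}\label{inv}
X_nG^1_n+X_n'G^0_n=1\quad\text{on }\cD_n .
\end{equation}

Put $S^j=q^LG^jq^L$ for $j=0,1$. The block of $S^j$ between the eigenspaces $L=l$ and $L=l'$ has norm at most $q^{l+l'}\ee^{o(l+l')}$. So $S^0$ and $S^1$ are compact and self-adjoint, and $LS^0$ is bounded. We have $\partial\cH_0/\partial w=L$. Lemma~\ref{lem:poly}, combined with \eqref{sym} for $I_w$ and its derivative in $w$, therefore gives
\begin{align*}
\langle\cH\eta,S^0\eta'\rangle-\langle\eta,S^0\cH\eta'\rangle&=0,\\
\langle\cH\eta,S^1\eta'\rangle-\langle\eta,S^1\cH\eta'\rangle&=\langle LS^0\eta,\eta'\rangle-\langle\eta,LS^0\eta'\rangle
\end{align*}
on $\cD$, and hence on the domain of $\cH$. By Lemma~\ref{lem:compact}, the space $\cN=\ker S^0$ reduces $\cH$, and the spectrum on $\cN^\perp$ is pure point. The right-hand side of the second identity vanishes for $\eta,\eta'\in\cN$. So Lemma~\ref{lem:compact} also applies to $\cH|_\cN$ and the compression of $S^1$ to $\cN$. It remains to show that this compression is injective.

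Let $\psi\in\cN$ satisfy $S^1\psi\perp\cN$, and put $\chi=q^L\psi$. Then $\Pi_nG^0\chi=0$. By Lemma~\ref{lem:G}$(b)$, the space $q^{-L}\operatorname{Ran}X_n$ lies in $\cN$, so also $X_n\Pi_nG^1\chi=0$. Now \eqref{inv} yields
\[
\Pi_n\chi=-\big(X_n\Pi_nG^1+X_n'\Pi_nG^0\big)(1-\Pi_n)\chi .
\]
The norm of the right-hand side is at most $\ee^{o(n)}\sum_{m>n}\ee^{o(m)}q^{m/2}\|\psi\|$, which tends to zero. Hence $\chi=0$ and $\psi=0$. \qed

\section{Conclusions}\label{sec:concl}

For every rational coupling, which is the range covered by \cite[Theorem~6.2]{BLL}, the quantum ncILW Hamiltonian has pure point spectrum. In each sector reached by the anyons, its spectral problem reduces to those of the self-adjoint few-body operators $\sH_{N,M}$. For irrational coupling the unitary equivalence persists but the anyon states are incomplete. The spectrum on $\cF$ is nevertheless pure point if $g$ is not a Liouville number. In all these cases every state evolves almost periodically in time.

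We have not computed the eigenvalues. Nor have we determined the spectral type when $g$ is irrational and $(g,w)$ violates the hypothesis of Theorem~\ref{thm:charges}, except on the subspaces $\cV_{N,M}$. Within $\cF$ this happens only for certain Liouville numbers $g$. We do not know whether continuous spectrum occurs there.

\appendix
\section{Proof of Lemma~\ref{lem:G}}\label{app}

We diagonalize $G_n$, bound the factors far from the real axis, count their poles, and apply the maximum principle. Until the last paragraph, $g$ is irrational. All constants are locally uniform in $g>0$.

\subsection{Jack--Laurent functions}
For a pair of partitions $\alpha=(\lambda,\mu)$, let $e_\alpha$ be the result of applying $\hat P_\lambda|_{p_n=b_{+,-n}/\nu}$ and $\hat P_\mu|_{p_n=b_{-,-n}/\nu}$ to $\tilde\Omega$. The $e_\alpha$ with $|\alpha|=|\lambda|+|\mu|\le n$ form an orthonormal basis of $\cD_n$; transposes refer to this basis. By \eqref{H0b} and the eigenvalue equation for Jack functions, $\cH_0=\mathcal E+(1-g)\sum_mmB_m$, where $\mathcal Ee_\alpha=E_\alpha e_\alpha$ and
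\[
E_\alpha=\sum_{x\in\lambda}c(x)+\sum_{y\in\mu}c(y)+\tfrac12(w+1-g)|\alpha| .
\]

By \cite[Theorem~4.1]{SV15} and its proof, there are elements $P_\alpha$ of $\Lambda$, with coefficients rational in $w$, which for $w=gN$, $M=0$ and large $N$ restrict to the Jack Laurent polynomials with index $\chi=(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$. For $\lambda=\emptyset$ they are the starred Jack functions. Identities valid for all large $N$ hold identically in $w$. Thus $\cH_0P_\alpha=E_\alpha P_\alpha$, and the Pieri rule takes the form
\begin{equation}\label{pieri}
p_1P_{\lambda,\mu}=\sum_{x\text{ addable}}t_xP_{\lambda+x,\mu}+\sum_{y\text{ removable}}t'_y(w)P_{\lambda,\mu-y}.
\end{equation}
The $t_x$ are the ordinary Jack Pieri coefficients; they are non-zero and independent of $w$. For generic $w$ the terms on the right have distinct eigenvalues. Induction on $|\lambda|$ therefore shows that, after rescaling by constants, $P_\alpha=e_\alpha+(\text{terms of lower degree})$. Let $U$ be the unitriangular operator on $\cD_n$ with $Ue_\alpha=P_\alpha$.

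The monic Jack Laurent polynomials are orthogonal with respect to $I$. Up to a factor independent of $\chi$, their squared norms are \cite[VI.10]{M}
\[
\prod_{i<j}\varphi\big(\chi_i-\chi_j+g(j-i)\big),\qquad\varphi(\tau)=\frac{\Gamma(\tau+g)\Gamma(\tau+1-g)}{\Gamma(\tau)\Gamma(\tau+1)} .
\]
Hence
\begin{equation}\label{factor}
U^TG_nU=\operatorname{diag}(d_\alpha),\qquad G_n^{-1}=\sum_{|\alpha|\le n}P_\alpha P_\alpha^T/d_\alpha ,
\end{equation}
with $d_{\lambda,\emptyset}=d_{\emptyset,\lambda}=F_\lambda$. In the ratio $d_{\lambda,\mu}/(F_\lambda F_\mu)$, only the factors coupling a row of $\lambda$ to a row of $\mu$ survive. Writing them box by box gives
\begin{equation}\label{d1}
d_{\lambda,\mu}=F_\lambda F_\mu\prod_{x\in\lambda,\,y\in\mu}\zeta\big(w+1-g+c(x)+c(y)\big),
\end{equation}
where
\[
\zeta(\tau)=\frac{\varphi(\tau+1)\varphi(\tau-1)}{\varphi(\tau)^2}=\frac{(\tau-1)(\tau+g)(\tau+1-g)}{(\tau+1)(\tau-g)(\tau-1+g)}.
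\]
For fixed $x$ and $t=w+c(x)$, the product over $y$ equals $F_\mu(t+1)F_\mu(t-g)/\big(F_\mu(t)F_\mu(t+1-g)\big)$. The product over $x$ then telescopes to
\begin{equation}\label{d2}
d_{\lambda,\mu}=F_\lambda(w)\,\frac{\prod_{x\text{ addable to }\lambda}F_\mu(w+c(x))}{\prod_{x\text{ removable from }\lambda}F_\mu(w+c(x)+1-g)} .
\end{equation}

\subsection{Bounds away from the real axis}

\begin{lemma}\label{lem:lines}
Let $n$ be large, $W=n^{1/3}$ and $|\im w|=W$. Then $\|U^{\pm1}\|$ and $|d_\alpha|^{\pm1}$, for $|\alpha|\le n$, are at most $\exp(Cn^{5/6})$.
\end{lemma}

\begin{proof}
Write $U=\sum_{0\le k\le n}U_k$, where $U_k$ lowers $L$ by $k$ and $U_0=1$. Only integer $k$ occur, since $U$ commutes with $\cP$. The equation $\cH_0U=U\mathcal E$ reads
\[
U_k\mathcal E-\mathcal EU_k=(1-g)\sum_{m=1}^kmB_mU_{k-m}.
\]
On the left, each entry of $U_k$ is multiplied by a number with imaginary part $\pm kW$. By \eqref{Bn}, the Hilbert--Schmidt norms $u_k$ of the $U_k$ thus satisfy $ku_k\le(Cn/W)\sum_mmu_{k-m}$. Consequently,
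\[
\sum_ku_kt^k\le u_0\exp\Big(\frac{Cn}W\frac t{1-t}\Big)\qquad(0<t<1),
\]
where $u_0^2=\dim\cD_n\le\ee^{C\sqrt n}$. Taking $t=1-n^{-1/6}$ bounds $U$. The equation $U^{-1}\cH_0=\mathcal EU^{-1}$ bounds $U^{-1}$ in the same way.

Every box of $\mu$ lies in one of the first $\sqrt n$ rows or columns. So at most $C\sqrt n$ boxes $y\in\mu$ have $c(y)$ in a given unit interval. Since $\log\zeta(\tau)=O(|\tau|^{-3})$ as $\tau\to\infty$, the logarithm of the double product in \eqref{d1} is $O(n^{3/2}W^{-2})=O(n^{5/6})$. Finally, $\log F_\lambda$ and $\log F_\mu$ are $O(n/W)$.
\end{proof}

\subsection{Counting poles}

\begin{lemma}\label{lem:poles}
Let $|\alpha|\le n$. The poles of $G_n$, of $1/d_\alpha$ and of $P_\alpha$ lie in $Z_n$. Each of these three functions has at most $CW\sqrt n$ poles, counted with their orders, in any interval of length $W\ge1$. At the points $gb$ with $b\in\Z_{\ge0}$, the functions $G_n$ and $P_\alpha$ are regular, and $1/d_\alpha$ has at most a simple pole.
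\end{lemma}

\begin{proof}
The product $F_\lambda$ telescopes along the diagonals of $\lambda$. What remains in the numerator is $w+c(x)$ for $x$ in the first row or column. What remains in the denominator is $w+j-gi$ for $(i,j)$ in the rim, that is, the last box of a diagonal. In each of these two families, the roots are at least $\min(1,g)$ apart.

The entries of $G_n$ are linear combinations of the $F_\lambda$ with $|\lambda|\le n$. Their poles are therefore simple and lie at points $gi-j$ with $i,j\ge1$ and $ij\le n$. As $\min(i,j)\le\sqrt n$, the claims about $G_n$ follow.

Formula \eqref{d2} has $O(\sqrt n)$ factors, each with $O(W)$ zeros and poles in the interval, all belonging to $Z_n$. Its only linear factors of the form $w-gb$ are in the numerator, one for each $0\le b<\ell(\lambda)+\ell(\mu)$, where $\ell$ is the number of rows. This proves the claims about $1/d_\alpha$.

For $P_\alpha$ we construct a basis that is regular at a given point $w_0\in\C$, an idea due to \cite{SV16}. Call two boxes $x,y$ \emph{resonant} if $w_0+1-g+c(x)+c(y)=0$. Since $g$ is irrational, this happens only if $w_0=gb-a$ with $a,b\ge1$ and $y=\theta x$, where $\theta(i,j)=(b+1-i,a+1-j)$. For $\alpha=(\lambda,\mu)$, write $\beta\preceq\alpha$ if $\beta$ is a pair of partitions of the form $(\lambda\setminus\kappa,\mu\setminus\theta\kappa)$ with $\kappa\subset\lambda$ and $\theta\kappa\subset\mu$. If $w_0$ is not of the above form, only $\kappa=\emptyset$ is allowed. This is a partial order, and $E_\alpha-E_\beta=|\kappa|(w-w_0)$.

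We claim that there are vectors $\tilde P_\alpha\in P_\alpha+\sum_{\beta\prec\alpha}\C(w)P_\beta$ that are regular at $w_0$. For $\lambda=\emptyset$, take $\tilde P_\alpha=e_\alpha$. Given $\tilde P_\alpha$, let $\alpha'=(\lambda+x,\mu)$. By \eqref{pieri}, $p_1\tilde P_\alpha$ is a combination of vectors $P_{\beta'}$, where $\beta'$ arises from some $\beta\preceq\alpha$ by adding a box $x'$ to the first diagram or removing a box $y$ from the second. We have $E_{\beta'}(w_0)=E_{\alpha'}(w_0)$ only if $x'=x$ or $y=\theta x$, and in both cases $\beta'\preceq\alpha'$. Apply to $t_x^{-1}p_1\tilde P_\alpha$ the Riesz projection of $\cH_0|_{\cD_n}$ for the eigenvalues that equal $E_{\alpha'}$ at $w_0$. This projection is holomorphic near $w_0$, so the result is a suitable $\tilde P_{\alpha'}$.

The $\tilde P_\alpha$ are unitriangular with respect to the $e_\alpha$. In the basis they form, $\cH_0$ is thus regular at $w_0$, and it is triangular for $\preceq$. Solving the eigenvalue equation recursively shows that the order of the pole of $P_\alpha$ at $w_0$ is at most the largest length $k$ of a chain $\alpha\succ\beta_1\succ\dots\succ\beta_k$.

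Let $\kappa_1\subsetneq\dots\subsetneq\kappa_k$ be the sets removed along such a chain. Suppose that $x\in\kappa_i$ and that $x'\in\kappa_k$ shares an edge with $x$. Then $x'\in\kappa_i$. Indeed, if $x'$ is to the right of or below $x$, this holds because $\lambda\setminus\kappa_i$ is a diagram; otherwise it holds because $\mu\setminus\theta\kappa_i$ is a diagram. So each $\kappa_i$ is a union of connected components of $\kappa_k$, and $k$ is at most the number of these components.

Consider a component with top row $i$ and leftmost column $j$. It contains the last box of row $i$ of $\lambda$, whose image under $\theta$ is the last box of a column of $\mu$. It also contains the last box of column $j$ of $\lambda$, whose image is the last box of a row of $\mu$. Since $(i,j)\in\lambda$, we have $\min(i,j)\le\sqrt n$. Hence $k$ is at most the number of resonant pairs $(x,y)$ of the following two kinds:
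\begin{itemize}
\item $x$ ends one of the first $\sqrt n$ rows of $\lambda$, and $y$ ends a column of $\mu$;
\item $x$ ends one of the first $\sqrt n$ columns of $\lambda$, and $y$ ends a row of $\mu$.
\end{itemize}
Each pair is resonant for exactly one value $w_0=gb-a$, and there $1\le a,b\le n$. For fixed $x$ and a fixed kind, these values are at least $\min(1,g)$ apart. This proves the claims about $P_\alpha$.
\end{proof}

\subsection{The maximum principle}
Part $(b)$ of Lemma~\ref{lem:G} follows from \eqref{factor} and Lemma~\ref{lem:poles}. The residue is a real linear combination of the matrices $P_\alpha P_\alpha^T$ with $d_\alpha(gb)=0$. Such a $P_\alpha$ is orthogonal to every $P_\beta$ with respect to $G(gb)$, so $G(gb)P_\alpha=0$.

For part $(a)$, let $R$ be either $G_n$ or $P_\alpha P_\alpha^T/d_\alpha$, and let $W=n^{1/3}$. By Lemma~\ref{lem:lines} and \eqref{factor}, the rational function $R$ has norm at most $\exp(Cn^{5/6})$ on the lines $\im w=\pm W$. Let $t$ run over the poles of $R$, repeated according to their orders. The function
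\[
R(w)\prod_t\tanh\frac{\pi(w-t)}{4W}
\]
is bounded and holomorphic in the strip $|\im w|\le W$, and each $\tanh$ factor has modulus one on the boundary. By the Phragm\'en--Lindel\"of principle, for $w$ as in the lemma,
\[
\log\|R(w)\|\le Cn^{5/6}+\sum_t\log\Big|\coth\frac{\pi(w-t)}{4W}\Big|
\le Cn^{5/6}+C\log(n/\varepsilon)\sum_t\ee^{-|\operatorname{Re}w-t|/W}.
\]
The last sum is $O(W\sqrt n)=O(n^{5/6})$ by Lemma~\ref{lem:poles}. Summing over the at most $\ee^{C\sqrt n}$ indices $\alpha$ in \eqref{factor} proves $(a)$ for irrational $g$.

For rational $g$, fix $n$ and $w$, and approximate $g$ by irrational numbers $g'$. When $g'$ is close enough to $g$, the estimate holds for $g'$ with $\varepsilon/2$ in place of $\varepsilon$ and with uniform constants. The matrix $G_n(w)$ depends continuously on $g'$. So it remains invertible in the limit, and the bounds persist. \qed

\end{document}
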